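\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm,a4paper]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}

\title[Optimal estimates for the run-and-tumble limit]{From fast adaptation to the run-and-tumble equation: optimal rates and time scales for arbitrary initial data}
\author{Claude}
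\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bacteria sense chemical gradients through an internal variable that adapts to the signal. When the adaptation time $\eps$ tends to zero, the corresponding kinetic model converges to the run-and-tumble equation. The known $L^1$ error bound, due to Blaustein, is of order $\sqrt{\eps|\log\eps|}$, grows like $t^{3/2}$ and requires well-prepared data. Under weaker assumptions, we prove the bound $\eps(1+t)\sqrt{\log(e+t)}$ for arbitrary data, up to an explicit initial layer term. The power of $\eps$, the growth in time and the initial layer term are all optimal. For bounded velocities and kernels bounded above and below, we obtain the optimal bound $\eps\sqrt{1+t}$, which becomes uniform in time on the torus. This second result allows nonlinear adaptation and, for Lipschitz kernels, weak or zero internal noise. We also obtain a first order estimate when the signal is produced by the cells. The proofs rely on a bound for the distance to local equilibrium along each run, and on a variance identity for the backward equation.
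\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A bacterium such as \textit{E.~coli} alternates straight runs with sudden changes of direction, called tumbles. The kinetic description of this motion goes back to W.~Alt \cite{Alt} and H.~Othmer \textit{et al.} \cite{ODA}. Its unknown is the density $\bar p(t,x,v)$ of cells at position $x\in\R^d$ with velocity $v$ in an open set $V\subset\R^d$. Given an effective signal $M(t,x)$, it solves
\begin{equation}\label{eq:lim}
D_t\bar p=Q_a[\bar p],\qquad D_t=\partial_t+v\cdot\nabla_x,\qquad a=D_tM .
\end{equation}
Here, for any function $\alpha(t,x,v)$, we write
\[
Q_\alpha[\rho](v)=\int_V\Big(\bar\Lambda(\alpha(v'),v,v')\,\rho(v')-\bar\Lambda(\alpha(v),v',v)\,\rho(v)\Big)\dd v',
\]
and $\bar\Lambda(\alpha,v,v')$ is the rate of tumbles from $v'$ to $v$.

Experiments show that cells measure the path-wise gradient $D_tM$ by means of a memory \cite{MK,BSB}: their methylation level $m$ follows the signal with a delay $\eps$, and they respond to the mismatch $m-M$. The density $p^\eps(t,x,v,m)$, with $m\in\R$, then satisfies
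\begin{equation}\label{eq:p}
D_tp^\eps-\frac1\eps\,\partial_m\big[F(m-M)\,p^\eps\big]-\sigma^2\eps\,\partial_m^2p^\eps=Q^\eps[p^\eps],
\end{equation}
where $F$ is the adaptation law, $\sigma\in[0,1]$ is the strength of the internal noise, and
\[
Q^\eps[p](v)=\int_V\Big(\Lambda\big(\tfrac{m-M}{\eps},v,v'\big)\,p(v')-\Lambda\big(\tfrac{m-M}{\eps},v',v\big)\,p(v)\Big)\dd v' .
\]
This article determines how accurately, and for how long, \eqref{eq:lim} describes the marginal $\bar p^\eps=\int p^\eps\dd m$.

\medskip
We first review earlier work. R.~Erban and H.~Othmer \cite{EO} derived macroscopic equations from kinetic models with internal states. Further scalings are studied in \cite{PSTY}, and asymptotic preserving schemes in \cite{VY}. In the diffusive regime, M.~Rousset and G.~Samaey \cite{RS} coupled a process with internal state to a gradient sensing process. The passage from \eqref{eq:p} to \eqref{eq:lim} is due to B.~Perthame, M.~Tang and N.~Vauchelet \cite{PTV}, who proved weak convergence with and without noise. J.~Liao \cite{Liao} treated a self-generated signal by compactness, in a scaling without stiff response, where the limiting kernel does not involve $D_tM$.

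The closest work, and to our knowledge the only quantitative one for this limit, is that of A.~Blaustein \cite{Bl}. For $F(r)=r$, $\sigma=1$ and well-prepared data, he obtained
\begin{equation}\label{eq:old}
\|\bar p^\eps(t)-\bar p(t)\|_{L^1}\le C\Big(\sqrt{\eps t}\,\big(1+t+|\log\eps|^{1/2}\big)+\eps^2\Big).
\end{equation}
He also bounded the distance from $p^\eps$ to a Gaussian profile by $C\sqrt\eps\,(1+t+|\log\eps|^{1/2})$ in $L^2(0,t;L^1)$. He left open the cases of ill-prepared data, nonlinear adaptation, weak or zero noise, and self-generated signals. We replace \eqref{eq:old} with the optimal estimate and give rates in each of these four cases.

\medskip
Let us now describe the limit formally, using the change of variable introduced in \cite{Bl}. Let $N(t,x,v)$ solve
\begin{equation}\label{eq:N}
\eps D_tN=M-N,\qquad N(0,x,v)=M(0,x),
\end{equation}
and set
\[
b=D_tN,\qquad y=\frac{m-N}{\eps},\qquad q(t,x,v,y)=\eps\,p^\eps(t,x,v,m).
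\]
We do not display the dependence of $N$, $b$ and $q$ on $\eps$. Since $(m-M)/\eps=y-b$, equation \eqref{eq:p} becomes
\begin{equation}\label{eq:q}
D_tq=\frac1\eps\,\partial_y\big[yq+\sigma^2\partial_yq\big]+\partial_y[\Phi q]+\tilde Q[q],\qquad
\Phi=\frac{F(\eps(y-b))-\eps(y-b)}{\eps^2}.
\end{equation}
The re-scaled tumbling operator is given, at fixed $(t,x)$, by
\begin{equation}\label{eq:Qtilde}
\int\varphi\,\tilde Q[q]\dd v\dd y=\int q\,\Lambda(y-b(v),v',v)\Big(\varphi\big(v',y+b(v')-b(v)\big)-\varphi(v,y)\Big)\dd v'\dd v\dd y .
\end{equation}
The stiff term in \eqref{eq:q} drives $q$ towards a centered Gaussian of variance $\sigma^2$, while $b$ approaches $a$. We thus expect $\bar q=\int q\dd y=\bar p^\eps$ to be close to the solution of \eqref{eq:lim} with the kernel found in \cite{PTV},
\begin{equation}\label{eq:Lbar}
\bar\Lambda(\alpha,v,v')=\int_\R\Lambda(\sigma y-\alpha,v,v')\,\cM(y)\dd y,\qquad \cM(y)=\frac{e^{-y^2/2}}{\sqrt{2\pi}} .
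\end{equation}
When $\sigma=1$, the expected profile of $p^\eps$ is $\cM_{\eps,N}=\eps^{-1}\cM((m-N)/\eps)$.

A tumble puts a cell out of equilibrium for a time of order $\eps$. At a given time, only a fraction of order $\eps$ of the population is therefore out of equilibrium. The entropy method of \cite{Bl} goes through the Csisz\'ar--Kullback inequality and returns the square root of this fraction. We estimate the fraction directly.

\section{Assumptions and main results}

Throughout, $\eps\in(0,1]$, $\jp{\xi}=(1+|\xi|^2)^{1/2}$ and $\log_+=\max(\log,0)$. The norm $\|\cdot\|_r$ is the $L^r$ norm in all variables except time, and integrals without differentials are taken over the same variables. The kernel $\Lambda$ is measurable and non-negative, and $\bar\Lambda$ is given by \eqref{eq:Lbar}. We fix $K\ge1$ and suppose that the signal, which may be unbounded, satisfies
\begin{equation}\label{hyp:M}
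\|\nabla_{t,x}M\|_{L^\infty}+\|\nabla^2_{t,x}M\|_{L^\infty}\le K .
\end{equation}
We consider two settings.

\smallskip\noindent
\textbf{Setting (A): general kernels.} We take $F(r)=r$ and $\sigma=1$, and assume
\begin{equation}\label{hyp:A}
\sup_{z\in\R,\,v\in V}\int_V\jp{v'}^2\Lambda(z,v',v)\dd v'\le K,\qquad \int\jp v^2\bar p_0\le K .
\end{equation}
Conditions \eqref{hyp:M} and \eqref{hyp:A} follow from the hypotheses of \cite{Bl}.

\smallskip\noindent
\textbf{Setting (B): non-degenerate kernels.} The set $V$ is bounded, $\sigma\in[0,1]$, $F\in C^1(\R)$, and
\begin{equation}\label{hyp:B}
K^{-1}\le\Lambda\le K,\qquad K^{-1}r^2\le rF(r)\le Kr^2,\qquad |F(r)-r|\le Kr^2 .
\end{equation}
These bounds are modelled on those of \cite{PTV}. Let $L\in[1,\infty]$ be a Lipschitz constant of $\Lambda/K$ in its first argument, where $L=\infty$ means that no regularity is assumed. We require
\[
\kappa:=\min(L,1/\sigma)<\infty .
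\]
In setting (A), we put $L=\infty$ and $\kappa=1$.

\smallskip
The tumbling operators are bounded on $L^1$ in both settings. By solutions we mean the unique mild solutions, obtained from Duhamel's formula around the evolution without tumbles. They preserve sign and mass. The data $p_0^\eps$ and $\bar p_0$ are probability densities, and nothing more is assumed on $p^\eps_0$. It enters the estimates through
\[
d_0^\eps=\|\bar p^\eps_0-\bar p_0\|_1,\qquad
\cI^\eps=\int\min\big(1,\eps\log_+|z_0|\big)\,p_0^\eps,\qquad\text{where}\quad z_0=\frac{m-M(0,x)}\eps .
\]
As in \cite{Bl}, the data are called \emph{well prepared} if $\int z_0^2\,p_0^\eps$ is bounded uniformly in $\eps$. In that case $\cI^\eps=O(\eps)$. If only $\int\log_+|m-M(0,x)|\,p_0^\eps$ is bounded, then $\cI^\eps=O(\eps|\log\eps|)$ as $\eps\to0$. For any datum independent of $\eps$, dominated convergence gives $\cI^\eps\to0$.

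\begin{theorem}\label{th:A}
Assume \eqref{hyp:M} and \textup{(A)}. There is a constant $C$, depending only on $K$, such that for all $\eps\in(0,1]$ and $t\ge0$,
\begin{equation}\label{eq:A1}
\|\bar p^\eps(t)-\bar p(t)\|_1\le d_0^\eps+C\,\cI^\eps+C\eps\,(1+t)\sqrt{\log(e+t)},
\end{equation}
and
\begin{equation}\label{eq:A2}
\big\|(p^\eps-\bar p^\eps\cM_{\eps,N})(t)\big\|_1\le d_0^\eps+C\int\min\big(1,\jp{z_0}e^{-t/(2\eps)}\big)\,p^\eps_0+C\eps\log(e+t).
\end{equation}
\end{theorem}

For non-degenerate kernels, the errors made at successive tumbles accumulate only like a square root.

\begin{theorem}\label{th:B}
Assume \eqref{hyp:M} and \textup{(B)}. There is a constant $C$, depending only on $K$ and $V$, such that for all $\eps\in(0,1]$ and $t\ge0$,
\begin{equation}\label{eq:B1}
\|\bar p^\eps(t)-\bar p(t)\|_1\le d_0^\eps+C\,\cI^\eps+C\kappa\,\eps\sqrt{1+t}.
\end{equation}
If the equations are posed for $x\in\R^d/\mathbb Z^d$, then \eqref{eq:B1} holds without the factor $\sqrt{1+t}$.
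\end{theorem}

The next result shows that \eqref{eq:A1} and \eqref{eq:B1} are optimal in $\cI^\eps$, in $\eps$ and in $t$.

\begin{theorem}\label{th:sharp}
Let $d=1$, $F(r)=r$ and $\sigma=1$. There are absolute constants $K,c,\eps_0,T_0>0$ for which the following statements hold. In each of them, \eqref{hyp:M} is satisfied and $d_0^\eps=0$.
\begin{enumerate}
\item[(i)] There are $V,M,\Lambda$ satisfying both \textup{(A)} and \textup{(B)} such that, for every $\eps\in(0,1]$ and every $p^\eps_0$ supported in $\{z_0\ge0\}$,
\[
\|\bar p^\eps(1)-\bar p(1)\|_1\ge c\,\cI^\eps .
\]
\item[(ii)] There are $V,M,\Lambda,\bar p_0$ satisfying both \textup{(A)} and \textup{(B)}, and well-prepared data, such that
\[
\|\bar p^\eps(t)-\bar p(t)\|_1\ge c\,\eps\sqrt t\qquad\text{for all }\eps\le\eps_0\text{ and }1\le t\le\eps^{-2}.
\]
\item[(iii)] For every $T\ge T_0$ there are $V,M,\Lambda,\bar p_0$ satisfying \textup{(A)}, and data supported in $\{|z_0|\le1\}$, such that
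\[
\liminf_{\eps\to0}\ \eps^{-1}\|\bar p^\eps(T)-\bar p(T)\|_1\ge c\,T\sqrt{\log T}.
\]
\end{enumerate}
\end{theorem}

Our last result concerns a signal produced by the cells. Given $\Psi\in C^2([0,\infty))$, for instance $\Psi(S)=\log(1+S)$, we use the signal $M^\eps$ in \eqref{eq:p} and in $z_0$, and the signal $M$ in \eqref{eq:lim}, where
\begin{equation}\label{eq:S}
M^\eps=\Psi(S^\eps),\quad S^\eps=(1-\Delta)^{-1}\!\int_V\bar p^\eps\dd v,\qquad M=\Psi(S),\quad S=(1-\Delta)^{-1}\!\int_V\bar p\dd v .
\end{equation}

\begin{theorem}\label{th:NL}
Assume \textup{(B)} and $\bar p_0^\eps,\bar p_0\le K$. Any solutions on $[0,T]$ of \eqref{eq:p} and \eqref{eq:lim} with the signals \eqref{eq:S} satisfy
\[
\sup_{t\le T}\|\bar p^\eps(t)-\bar p(t)\|_1\le C_T\big(d_0^\eps+\cI^\eps+\eps\big),
\]
where $C_T$ depends only on $T$, $K$, $V$, $\kappa$ and $\Psi$.
\end{theorem}

This is an \textit{a priori} estimate. We do not address existence for the coupled systems, and refer to \cite{Liao} for the existence theory of a closely related model.

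\medskip
We now compare these statements with \cite{Bl}. There the data are well prepared, satisfy moment and entropy bounds, and $d_0^\eps=O(\eps^2)$.\footnote{The arXiv version of \cite{Bl} asks for an entropy bound that is uniform in $\eps$. Well-preparedness and the moment bounds force the entropy to be at least $|\log\eps|-C$. We therefore read this hypothesis as a bound of order $|\log\eps|$, under which the proof of \cite{Bl} is unchanged.} For such data, \eqref{eq:A1} improves the order from $\sqrt{\eps|\log\eps|}$ to $\eps$. It also extends the range of validity from $t\ll\eps^{-1/3}$ to $t\ll\eps^{-1}|\log\eps|^{-1/2}$. Estimate \eqref{eq:A2} is pointwise in time. In $L^2(0,t;L^1)$ it gives $C(\sqrt\eps+\eps\sqrt t\log(e+t))$, where $\sqrt\eps$ comes from the initial layer alone.

In setting (B), the range of validity is $t\ll\eps^{-2}$. By Theorem \ref{th:sharp}(ii), where the signal is $M=x$, the two models can differ at order one at time $\eps^{-2}$. Hence convergence on the whole space is not uniform in time in general. In Theorem \ref{th:sharp}(iii), the signal is bounded and the kernel depends on $T$. That statement thus concerns estimates whose constant depends only on $K$.

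Finally, the constant in Theorem \ref{th:B} is independent of $\sigma$. A diffusion term $\eps^\alpha\partial_m^2p^\eps$ with $\alpha\ge1$ corresponds to $\sigma=\eps^{(\alpha-1)/2}$ in \eqref{eq:p} and \eqref{eq:Lbar}. The rate is then $\eps$ for Lipschitz kernels, as it is without noise, and $\eps^{(3-\alpha)/2}$ for measurable kernels.

\section{A priori estimates}\label{sec:apriori}

In this section and the next, we restrict ourselves to \emph{elementary data}. This means that $q_0=q(0)$ is a probability density and that, for some integer $j\ge0$,
\begin{equation}\label{eq:elem}
\operatorname{supp}q_0\subset\{|y|\le e^j\},\qquad E:=\int\jp v^2q_0<\infty,\qquad\bar p_0=\bar q_0 .
\end{equation}
General data are recovered by superposition in Section \ref{sec:proof}, and the second condition in \eqref{hyp:A} is used only there. The constants $C,c>0$ depend only on $K$, and also on $V$ in setting (B). We denote the total tumbling rates by
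\[
\lambda(z,v)=\int_V\Lambda(z,v',v)\dd v',\qquad\bar\lambda(\alpha,v)=\int_V\bar\Lambda(\alpha,v',v)\dd v' .
\]
The first lemma is essentially \cite[Lemma 3.1]{Bl}.

\begin{lemma}\label{lem:b}
Under \eqref{hyp:M}, we have $|b|\le K\jp v$ and $|a-b|\le K\jp v^2(\eps+e^{-t/\eps})$.
\end{lemma}

\begin{proof}
By \eqref{eq:N}, $\eps D_tb=a-b$ and $b(0)=0$. We integrate along characteristics, and then by parts, to find
\begin{align}
b(t,x,v)&=\int_0^{t/\eps}e^{-\tau}a(t-\eps\tau,x-\eps\tau v,v)\dd\tau,\label{eq:b}\\
(a-b)(t,x,v)&=e^{-t/\eps}a(0,x-tv,v)+\int_0^te^{-\tau/\eps}(D_ta)(t-\tau,x-\tau v,v)\dd\tau .\label{eq:ab}
\end{align}
It remains to use $|a|\le K\jp v$ and $|D_ta|\le K\jp v^2$.
\end{proof}

We turn to moments. Keeping the loss term in the energy balance is essential for the optimal growth in time.

\begin{proposition}\label{prop:mom}
Consider elementary data. In setting \textup{(A)},
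\begin{equation}\label{eq:energy}
\begin{aligned}
\int\jp v^2q(t)+\int_0^t\!\!\int\jp v^2\lambda(y-b,v)\,q\dd s&\le E+Kt,\\
\int\jp v^2\bar p(t)+\int_0^t\!\!\int\jp v^2\bar\lambda(a,v)\,\bar p\dd s&\le E+Kt .
\end{aligned}
\end{equation}
Moreover, there is a function $G\ge0$ such that
\begin{equation}\label{eq:G}
\int\jp y\,\big|\tilde Q[q](t)\big|\le Ce^{j-t/\eps}+G(t),\qquad G(t)+\int_0^tG(s)\dd s\le CE(1+t).
\end{equation}
In setting \textup{(B)},
\begin{equation}\label{eq:y4}
\int\jp y^4q(t)\le C\qquad\text{for all }t\ge t_j:=2Kj\eps .
\end{equation}
\end{proposition}

\begin{proof}
The operator $\tilde Q$ is bounded on $L^1$ with weight $\jp y+\jp v^2$ in setting (A), and with weight $\jp y^4$ in setting (B). Hence the moments below are finite.

Take $\varphi=\jp v^2$ in \eqref{eq:Qtilde}. The gain term is at most $K$ by \eqref{hyp:A}, which gives the first line of \eqref{eq:energy}. The second line is proved in the same way.

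Set $Y=\int\jp yq$ and $G_0=1+\int\jp v^2\lambda(y-b,v)q$. By \eqref{eq:energy}, both $G_0(t)$ and $\int_0^tG_0$ are at most $CE(1+t)$. We have $(\partial_y^2-y\partial_y)\jp y\le2-\jp y$. By Lemma \ref{lem:b}, a tumble from $v$ to $v'$ changes $\jp y$ by at most $K(\jp v+\jp{v'})$. Therefore
\[
Y'\le\frac{2-Y}\eps+CG_0,\qquad\int\jp y\,\big|\tilde Q[q]\big|\le C(Y+G_0).
\]
Since $Y(0)\le2e^j$, we obtain \eqref{eq:G} with $G(t)=CG_0(t)+C\int_0^te^{-(t-s)/\eps}G_0(s)\dd s$.

In setting (B), the functions $a$ and $b$ are bounded, and tumbles do not change $z=(m-M)/\eps=y-b$. By \eqref{eq:p}, \eqref{hyp:B} and Young's inequality,
\begin{equation}\label{eq:z4}
\eps\frac{\mathrm d}{\mathrm dt}\int z^4p^\eps=\int\Big(-4z^3\frac{F(\eps z)}\eps-4az^3+12\sigma^2z^2\Big)p^\eps\le C-\frac2K\int z^4p^\eps .
\end{equation}
Thus $\int z^4p^\eps(t)\le e^{4j-2t/(K\eps)}+C$, which gives \eqref{eq:y4}.
\end{proof}

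As in \cite{Bl}, we use the $L^1$ contraction property of the limiting equation. In the following version, the error is weighted by the smaller of the two densities.

\begin{lemma}\label{lem:stab}
Let $\rho_1,\rho_2\ge0$ solve $D_t\rho_1=Q_\beta[\rho_1]+\cR$ and $D_t\rho_2=Q_\alpha[\rho_2]$, and set
\[
\Delta(\alpha,\beta,v)=\int_V\big|\bar\Lambda(\alpha,v',v)-\bar\Lambda(\beta,v',v)\big|\dd v' .
\]
Then
\begin{equation}\label{eq:stab}
\|(\rho_1-\rho_2)(t)\|_1\le\|(\rho_1-\rho_2)(0)\|_1+\int_0^t\Big(\|\cR\|_1+2\int\min(\rho_1,\rho_2)\,\Delta(\alpha,\beta,v)\Big)\dd s .
\end{equation}
In both settings, $\Delta\le C\kappa|\alpha-\beta|$. In setting \textup{(B)}, $\bar\Lambda$ is $K\kappa$-Lipschitz in its first argument. In setting \textup{(A)}, for every $R\ge1$,
\begin{equation}\label{eq:gauss}
\Delta(\alpha,\beta,v)\le\min\big(1,R|\alpha-\beta|\big)\big(\bar\lambda(\alpha,v)+\bar\lambda(\beta,v)\big)+C|\alpha-\beta|\,e^{-R^2}.
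\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma=\beta$ where $\rho_1>\rho_2$, and $\gamma=\alpha$ elsewhere. Then
\[
D_t(\rho_1-\rho_2)=Q_\gamma[\rho_1-\rho_2]+(Q_\beta-Q_\alpha)\big[\min(\rho_1,\rho_2)\big]+\cR .
\]
We multiply by the sign of $\rho_1-\rho_2$ and use $\int\operatorname{sgn}(\rho)\,Q_\gamma[\rho]\le0$ to obtain \eqref{eq:stab}. The Lipschitz bounds follow from \eqref{eq:Lbar} and $\|\cM'\|_1\le1$.

To prove \eqref{eq:gauss}, put $\delta=|\alpha-\beta|$ and $w=z+(\alpha+\beta)/2$. The ratio of $\cM(z+\alpha)$ to $\cM(z+\beta)$ is $e^{\pm w\delta}$, so that
\[
\Delta\le\int_\R\lambda(z,v)\tanh\Big(\frac{|w|\delta}2\Big)\big(\cM(z+\alpha)+\cM(z+\beta)\big)\dd z .
\]
This settles the case $R\delta\ge1$. If $R\delta<1$, the hyperbolic tangent is at most $R\delta$ on $\{|w|\le2R\}$. On the complement we have $|w\pm\delta/2|\ge3|w|/4$, and the contribution is at most
\[
C\delta\int_{|w|>2R}|w|\,e^{-9w^2/32}\dd w\le C\delta e^{-R^2}.\qedhere
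\]
\end{proof}

We finish with the backward equation in setting (B). Given $t>0$ and a compactly supported $C^1$ function $\phi(x,v)$ with $|\phi|\le1$, let $u$ solve, for $s\in[0,t]$,
\begin{equation}\label{eq:u}
D_su+\int_V\bar\Lambda\big(a(s,x,v),v',v\big)\big(u(v')-u(v)\big)\dd v'=0,\qquad u(t)=\phi .
\end{equation}
The maximum principle gives $|u|\le1$. Estimate \eqref{eq:ureg} below is of asymptotic strong Feller type \cite{HM}. The statement on the torus is the classical Doeblin argument, see \cite{CCEY}.

\begin{lemma}\label{lem:u}
Assume \eqref{hyp:M} and \textup{(B)}. For $0\le s\le s+\tau\le t$ and $\xi\in\R^d$,
\begin{equation}\label{eq:ureg}
|u(s+\tau,x+\xi,v)-u(s,x,v)|\le C\kappa(\tau+|\xi|)+Ce^{-c(t-s)} .
\end{equation}
On the torus, the oscillation of $u(s)$ in $(x,v)$ satisfies $\osc u(s)\le Ce^{-c(t-s)}$.
\end{lemma}

\begin{proof}
Since $|D_su|\le C$ and $V$ is bounded, it suffices to prove \eqref{eq:ureg} for $\tau=0$. Let $\mu=K|V|\ge\bar\lambda$. Choose a probability density $\zeta\in C^1_c(V)$, and $\nu\in(0,\mu)$ such that $\nu\zeta\le1/K$. Set $U=\int_V\zeta u\dd v$ and
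\[
\cK w(v)=\int_V\big(\bar\Lambda(a,v',v)-\nu\zeta(v')\big)w(v')\dd v'+\big(\mu-\bar\lambda(a,v)\big)w(v).
\]
The operator $\cK$ is positive and $\cK1=\mu-\nu$. As an operator on bounded functions of $v$, it is $C\kappa$-Lipschitz in $x$. Equation \eqref{eq:u} gives
\begin{equation}\label{eq:uduh}
u(s,x,v)=e^{-\mu(t-s)}\phi\big(x+(t-s)v,v\big)+\int_0^{t-s}e^{-\mu r}(\cK u+\nu U)(s+r,x+rv,v)\dd r .
\end{equation}
Fix $\xi$. Let $f_u(\theta)$ be the supremum of $|u(t-\theta,x+\xi,v)-u(t-\theta,x,v)|$ over $(x,v)$, and define $f_U\le f_u$ in the same way. We write $e_\mu(\theta)=e^{-\mu\theta}$ and denote by $*$ the convolution on $[0,\infty)$. From \eqref{eq:uduh},
\[
f_u\le2e_\mu+C\kappa|\xi|+e_\mu*\big((\mu-\nu)f_u+\nu f_U\big).
\]
Next we integrate \eqref{eq:uduh} against $\zeta$. For $r\ge1$, a translation of $v$ by $\xi/r$ shows that
\[
\Big|\int_V\zeta(v)\big(U(s+r,x+\xi+rv)-U(s+r,x+rv)\big)\dd v\Big|\le\|\nabla\zeta\|_1\,|\xi| .
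\]
Consequently,
\[
f_U\le2e_\mu+C\kappa|\xi|+\big((\mu-\nu\one_{[1,\infty)})e_\mu\big)*f_u .
\]
Combining the two inequalities yields $f_u\le C(\kappa|\xi|+e_{\mu/2})+\Pi*f_u$, where
\[
\Pi=(\mu-\nu)e_\mu+\nu e_\mu*\big((\mu-\nu\one_{[1,\infty)})e_\mu\big)\ge0,\qquad\int_0^\infty\Pi\dd r=1-\frac{\nu^2}{\mu^2}e^{-\mu}<1 .
\]
Choose $c\in(0,\mu/2)$ such that $\int_0^\infty e^{cr}\Pi(r)\dd r<1$. By iteration, $f_u(\theta)\le C(\kappa|\xi|+e^{-c\theta})$, which proves \eqref{eq:ureg}.

On the torus, fix a ball in $V$ and choose $\tau_0>2$ so that the dilation of this ball by $\tau_0-2$ covers the torus. Let $w\ge0$ solve the backward equation on $[s,s+\tau_0]$, and put $\bar w=\int_Vw\dd v$. Then $D_sw\le\mu w-\bar w/K$, so that
\[
w(s,x,v)\ge c\int_s^{s+1}\bar w\big(r,x+(r-s)v\big)\dd r .
\]
Similarly, for $r\in[s,s+1]$,
\[
\bar w(r,x)\ge c\int_{s+\tau_0-1}^{s+\tau_0}\int_V\bar w\big(r',x+(r'-r)v\big)\dd v\dd r'\ge c\int_{s+\tau_0-1}^{s+\tau_0}\|w(r')\|_1\dd r'\ge c\,\|w(s+\tau_0)\|_1 .
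\]
Hence $\inf w(s)\ge c\|w(s+\tau_0)\|_1$. We apply this to $u-\inf u(s+\tau_0)$ and to $\sup u(s+\tau_0)-u$, and add the results. This gives $\osc u(s)\le(1-c)\osc u(s+\tau_0)$, and exponential decay follows.
\end{proof}

\section{Convergence of the re-scaled distribution}\label{sec:cv}

We first estimate the distance from $q$ to its local equilibrium, and then the distance from $\bar q$ to $\bar p$. The former is measured by
\[
H(t,x,v)=\sup_\psi\Big|\int_\R\big(\psi(y)-\psi_\sigma\big)\,q(t,x,v,y)\dd y\Big|,\qquad\psi_\sigma=\int_\R\psi(\sigma y)\cM(y)\dd y,
\]
where $\psi$ ranges over Borel functions with $|\psi|\le1$ and Lipschitz constant at most $L$. The quantity $H$ is sublinear in $q$, and $H\le2\bar q$. In setting (A), it equals $\int|q-\bar q\cM|\dd y$.

We use the Ornstein--Uhlenbeck semigroup
\[
P_\tau\psi(y)=\int_\R\psi\big(e^{-\tau}y+\sigma\sqrt{1-e^{-2\tau}}\,y'\big)\cM(y')\dd y' .
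\]
Differentiating either $\psi$ or the Gaussian gives, for $\psi$ as above, the classical bound (see \cite{BGL})
\begin{equation}\label{eq:grad}
|\partial_yP_\tau\psi|\le\kappa\,k(\tau),\qquad k(\tau):=\frac{e^{-\tau}}{\sqrt{1-e^{-2\tau}}}\le e^{-\tau}\big(1+\tau^{-1/2}\big).
\end{equation}
Since $(P_\tau\psi)_\sigma=\psi_\sigma$, it follows that
\begin{equation}\label{eq:chi}
|P_\tau\psi(y)-\psi_\sigma|\le\chi(\tau,y):=2\min\big(1,\kappa\,k(\tau)\jp y\big).
\end{equation}

\begin{lemma}\label{lem:H}
For elementary data, $0\le s<t$ and almost every $(x,v)$,
\begin{align*}
H(t,x+tv,v)\le{}&\int_\R\chi\big(\tfrac{t-s}\eps,y\big)\,q(s,x+sv,v,y)\dd y\\
&+\int_s^t\!\!\int_\R\Big(\chi\big(\tfrac{t-r}\eps,y\big)\,\big|\tilde Q[q]\big|+\kappa\,k\big(\tfrac{t-r}\eps\big)\,|\Phi|\,q\Big)(r,x+rv,v,y)\dd y\dd r .
\end{align*}
\end{lemma}

\begin{proof}
By truncation and mollification, the supremum defining $H$ may be restricted to a countable subset of $C_c^\infty(\R)$. When $L=\infty$, this uses the fact that $\sigma>0$. For such a $\psi$, the function $\varphi(r,y)=P_{(t-r)/\eps}\psi(y)-\psi_\sigma$ satisfies $\eps\partial_r\varphi=y\partial_y\varphi-\sigma^2\partial_y^2\varphi$. We test \eqref{eq:q} against $\varphi$ along the line $r\mapsto(r,x+rv,v)$. The stiff term cancels, and for almost every $(x,v)$,
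\[
\frac{\mathrm d}{\mathrm dr}\int_\R\varphi\,q\dd y=\int_\R\big(\varphi\,\tilde Q[q]-\partial_y\varphi\,\Phi\,q\big)\dd y .
\]
We integrate over $[s,t]$ and apply \eqref{eq:grad} and \eqref{eq:chi}.
\end{proof}

\begin{proposition}\label{prop:H}
Consider elementary data. In setting \textup{(A)},
\begin{align}
\|H(t)\|_1&\le C\min\big(1,e^{j-t/(2\eps)}\big)+C\eps E\log(e+t),\label{eq:HA1}\\
\int_0^t\|H(s)\|_1\dd s&\le C\eps j+C\eps E(1+t).\label{eq:HA2}
\end{align}
In setting \textup{(B)}, let $W(t,x,v)=\int_\R\jp y^2q(t,x,v,y)\dd y+\int_{V\times\R}\jp y^2q(t,x,v',y)\dd v'\dd y$. Then, for $t>t_j$,
\begin{gather}
H(t,x+tv,v)\le C\kappa\,k\big(\tfrac{t-t_j}\eps\big)W(t_j,x+t_jv,v)+C\kappa\int_{t_j}^tk\big(\tfrac{t-r}\eps\big)W(r,x+rv,v)\dd r,\label{eq:HB1}\\
\|H(t)\|_1\le C\kappa\,k\big(\tfrac{t-t_j}\eps\big)+C\kappa\,\eps .\label{eq:HB2}
\end{gather}
\end{proposition}

\begin{proof}
In setting (A), $\Phi=0$. We integrate the bound of Lemma \ref{lem:H} in $(x,v)$, with $s=0$. Using \eqref{eq:G} and $\|\tilde Q[q]\|_1\le2K$, we get
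\[
\|H(t)\|_1\le C\min\big(1,e^jk(\tfrac t\eps)\big)+C\int_0^tk\big(\tfrac{t-r}\eps\big)e^{j-r/\eps}\dd r+C\int_0^t\min\Big(1,k\big(\tfrac{t-r}\eps\big)G(r)\Big)\dd r .
\]
The first term is at most $Ce^{j-t/(2\eps)}$, as one sees by separating $t\le\eps$ from $t>\eps$. The second is at most $Ce^{j-t/\eps}(t+2\sqrt{\eps t})\le Ce^{j-t/(2\eps)}$. Since $\|H\|_1\le2$, we obtain
\[
\|H(t)\|_1\le C\min\big(1,e^{j-t/(2\eps)}\big)+C\int_0^t\min\Big(1,k\big(\tfrac{t-r}\eps\big)G(r)\Big)\dd r .
\]
Now $\int_0^\infty\min(1,Ak(\tau))\dd\tau\le C\log(e+A)$ for all $A>0$. Taking $A=CE(1+t)$ and recalling that $E\ge1$ gives \eqref{eq:HA1}. Integrating in time instead, we find the bound $C\eps(j+1)+C\eps\int_0^tG$, which gives \eqref{eq:HA2}.

In setting (B), $b$ and $\Lambda$ are bounded and $|\Phi|\le K(y-b)^2$. Hence
\[
\int_\R\big(\jp y\,|\tilde Q[q]|+|\Phi|\,q\big)\dd y\le CW,
\]
and \eqref{eq:HB1} follows from Lemma \ref{lem:H} with $s=t_j$. By \eqref{eq:y4}, $\|W(r)\|_1\le C$ for $r\ge t_j$, which gives \eqref{eq:HB2}.
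\end{proof}

We now consider the marginal. Integrating \eqref{eq:q} in $y$ gives
\begin{equation}\label{eq:qbar}
D_t\bar q=Q_b[\bar q]+\cR,\qquad\cR(v)=\int_V\big(\Theta(v,v')-\Theta(v',v)\big)\dd v',
\end{equation}
where
\[
\Theta(v',v)=\int_\R\Lambda(y-b(v),v',v)\,q(v,y)\dd y-\bar\Lambda(b(v),v',v)\,\bar q(v).
\]
In setting (A), $\int_V|\Theta(v',v)|\dd v'\le\int_\R\lambda(y-b,v)\,|q-\bar q\cM|\dd y\le KH(v)$. In setting (B), the function $\Lambda(\cdot-b,v',v)/K$ is admissible in the definition of $H$, so that $|\Theta(v',v)|\le KH(v)$. In both cases,
\begin{equation}\label{eq:R}
\|\cR\|_1\le C\|H\|_1 .
\end{equation}

\begin{proposition}\label{prop:A}
For elementary data in setting \textup{(A)},
\[
\|\bar q(t)-\bar p(t)\|_1\le C\eps j+C\eps E(1+t)\sqrt{\log(e+t)} .
\]
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:stab} to \eqref{eq:qbar} and \eqref{eq:lim}. Observe that
\[
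\bar\lambda(b,v)\,\bar q\le\int_\R\lambda(y-b,v)\,q\dd y+KH .
\]
In \eqref{eq:gauss}, we bound the minimum by $1$ when it multiplies $H$, and by $R|a-b|$ otherwise. With Lemma \ref{lem:b}, this gives at time $s$
\[
\int\min(\bar q,\bar p)\,\Delta(a,b,v)\le K\|H\|_1+C\big(\eps+e^{-s/\eps}\big)\Big(R\,\Gamma(s)+e^{-R^2}\int\jp v^2\bar p\Big),
\]
where $\Gamma=\int\jp v^2\bar\lambda(a,v)\bar p+\int\jp v^2\lambda(y-b,v)q$. By \eqref{eq:energy}, each of $\Gamma(s)$, $\int_0^s\Gamma$ and $\int\jp v^2\bar p(s)$ is at most $CE(1+s)$. Using \eqref{eq:R} and \eqref{eq:HA2}, we deduce
\[
\|\bar q(t)-\bar p(t)\|_1\le C\eps j+C\eps E\Big(R(1+t)+e^{-R^2}(1+t)^2\Big).
\]
The choice $R^2=\log(e+t)$ concludes the proof.
\end{proof}

In setting (B), integrating $\|\cR\|_1$ in time would give linear growth, so we argue by duality. The source is tested against the increments of $u$ in $v$. The time integral of their square is a variance, and it stays bounded for large $t$.

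\begin{proposition}\label{prop:B}
For elementary data in setting \textup{(B)},
\[
\|\bar q(t)-\bar p(t)\|_1\le C\eps j+C\kappa\,\eps\sqrt{1+t}.
\]
On the torus, the factor $\sqrt{1+t}$ can be omitted.
\end{proposition}

\begin{proof}
The tumbling terms are bounded in $L^1$, so $\|\bar q(s)-\bar p(s)\|_1\le Cs\le C\eps j$ for $s\le t_j$. We may thus assume $t>t_j$. Let $u$ solve \eqref{eq:u}, write $u'=u(s,x,v')$, and define
\[
\omega(s,x,v)=\int_V|u'-u|\dd v',\qquad\cD=\int_{t_j}^t\!\int\bar q\,\omega^2\dd s,\qquad\cE=\int_{t_j}^t\!\int\big(H+\kappa|a-b|\,\bar q\big)\,\omega\dd s .
\]
These quantities are finite, and $\omega\le2|V|$.

\emph{Step 1: $\cE$ controls the error and $\cD$.} By \eqref{eq:qbar}, for $w=u$ or $w=u^2$,
\begin{equation}\label{eq:weak}
\frac{\mathrm d}{\mathrm ds}\int w\,\bar q=\int\bar q\Big(D_sw+\int_V\bar\Lambda(a,v',v)(w'-w)\dd v'\Big)+\int\tilde\Theta(v',v)\,(w'-w),
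\end{equation}
where $\tilde\Theta=\Theta+(\bar\Lambda(b,v',v)-\bar\Lambda(a,v',v))\bar q$ satisfies $|\tilde\Theta|\le K(H+\kappa|a-b|\bar q)$. Since $|w'-w|\le2|u'-u|$, the time integral of the last term of \eqref{eq:weak} is at most $2K\cE$ in absolute value.

For $w=u$, the bracket in \eqref{eq:weak} vanishes, and $\int u\bar p$ is constant in time. Hence
\begin{equation}\label{eq:dual}
\Big|\int\phi\,(\bar q-\bar p)(t)\Big|\le C\eps j+2K\cE .
\end{equation}
For $w=u^2$, the bracket is the \textit{carr\'e du champ}
\[
\int_V\bar\Lambda(a,v',v)(u'-u)^2\dd v'\ge\frac{\omega^2}{K|V|}.
\]
As $0\le\int u^2\bar q\le1$, we get
\begin{equation}\label{eq:D}
\cD\le C(1+\cE).
\end{equation}

\emph{Step 2: $\cD$ controls $\cE$.} By Lemma \ref{lem:b} and the Cauchy--Schwarz inequality, the part of $\cE$ containing $|a-b|$ is at most $C\kappa\eps(1+\sqrt{t\cD})$. For the other part, \eqref{eq:HB1} gives
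\[
\int_{t_j}^t\!\int H\omega\dd s\le C\kappa\eps+C\kappa\int_{t_j}^t\!\int W(r,x,v)\int_0^{t-r}k\big(\tfrac\tau\eps\big)\,\omega(r+\tau,x+\tau v,v)\dd\tau\dd x\dd v\dd r .
\]
Lemma \ref{lem:u} shows that $\omega(r+\tau,x+\tau v,v)\le\omega(r,x,v)+C\kappa\tau+Ce^{-c(t-r)}$. Since $k(\tau)$ and $\tau k(\tau)$ are integrable and $\|W\|_1\le C$,
\[
\int_{t_j}^t\!\int H\omega\dd s\le C\kappa\eps+C\kappa^2\eps^2t+C\kappa\eps\int_{t_j}^t\!\int W\omega\dd r .
\]
The triangle inequality gives $\int_V\omega(v)\dd v\le2|V|\,\omega(v')$ for every $v'\in V$. With \eqref{eq:y4}, this yields
\[
\int W\omega\le C\int\jp y^2q\,\omega\le C\Big(\int\bar q\,\omega^2\Big)^{1/2}.
\]
Altogether, $\cE\le C\kappa\eps(1+\sqrt{t\cD})+C\kappa^2\eps^2t$.

\emph{Step 3: conclusion.} We insert \eqref{eq:D} and absorb $\cE$ by Young's inequality, to find
\[
\cE\le C\kappa\eps\sqrt{1+t}+C\kappa^2\eps^2t .
\]
If $\kappa\eps\sqrt t\le1$, the result follows by taking the supremum over $\phi$ in \eqref{eq:dual}. Otherwise it follows from $\|\bar q-\bar p\|_1\le2$.

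On the torus, Lemma \ref{lem:u} gives $\omega(s)\le Ce^{-c(t-s)}$. Then $\cE\le C\kappa\eps$ by \eqref{eq:HB2} and Lemma \ref{lem:b}, and we conclude with \eqref{eq:dual}.
\end{proof}

\section{Proof of Theorems \ref{th:A}, \ref{th:B} and \ref{th:NL}}\label{sec:proof}

\begin{proof}[Proof of Theorems \ref{th:A} and \ref{th:B}]
The change of variable from $m$ to $y$ preserves $L^1$ norms and marginals, and $y=z_0$ at time $0$. In particular, the left-hand side of \eqref{eq:A2} equals $\|H(t)\|_1$.

Let $q_0^\flat=q_0\min(1,\bar p_0/\bar q_0)$, with $q_0^\flat=0$ where $\bar q_0=0$. Its marginal is $\min(\bar q_0,\bar p_0)$. The remainders $q_0-q_0^\flat$ and $\bar p_0-\bar q_0^\flat$ are non-negative, and each has mass $d_0^\eps/2$. By linearity and conservation of mass, they contribute at most $d_0^\eps$ to each estimate.

We cut $q_0^\flat$ along the sets $\{|y|\le1\}$ for $j=0$ and $\{e^{j-1}<|y|\le e^j\}$ for $j\ge1$. This gives $q_0^\flat=\sum_jn_jq_0^j$, where $\sum_jn_j\le1$ and $q^j_0$ is elementary with parameters $j$ and $E_j$. On the $j$-th set we have $j\le1+\log_+|y|$. Therefore
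\[
\sum_jn_j\min(1,\eps j)\le\eps+\cI^\eps,\qquad\sum_jn_j\min\big(1,e^{j-t/(2\eps)}\big)\le e\int\min\big(1,\jp{z_0}e^{-t/(2\eps)}\big)p_0^\eps .
\]
In setting (A), we also have $\sum_jn_jE_j\le\int\jp v^2\bar p_0\le K$.

The distance between two probability densities is at most $2$, so $\eps j$ may be replaced by $\min(1,\eps j)$ in Propositions \ref{prop:A} and \ref{prop:B}. Summing these estimates with weights $n_j$ proves \eqref{eq:A1} and Theorem \ref{th:B}. Summing \eqref{eq:HA1} proves \eqref{eq:A2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:NL}]
As in \cite{PTV}, the inequality $D_t\bar p^\eps\le K\int_V\bar p^\eps\dd v$ gives $\bar p^\eps\le Ke^{K|V|T}$, and the same holds for $\bar p$. Let $\rho_0,\rho_1,\rho_2$ be the integrals in $v$ of $\bar p^\eps$ against $1$, $v$ and $v\otimes v$. They are bounded in $L^1\cap L^\infty$ and satisfy
\[
\partial_t\rho_0+\operatorname{div}\rho_1=0,\qquad|\partial_t\rho_1+\operatorname{div}\rho_2|\le C\rho_0 .
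\]
The kernel $B$ of $(1-\Delta)^{-1}$ belongs to $W^{1,1}(\R^d)$, and
\begin{equation}\label{eq:Bessel}
S^\eps=B*\rho_0,\qquad\nabla S^\eps=\nabla B*\rho_0,\qquad\partial_tS^\eps=-\operatorname{div}(B*\rho_1).
\end{equation}
These three functions are thus bounded in $L^1\cap L^\infty$. By Plancherel's theorem and the equation for $\rho_1$, all second derivatives of $S^\eps$ in $(t,x)$ are bounded in $L^\infty(0,T;L^2)$. It follows that $a^\eps=D_tM^\eps$ is bounded in $L^2\cap L^\infty$, and that $D_ta^\eps$ is bounded in $L^2$.

Let $b^\eps$ be associated with $M^\eps$ through \eqref{eq:N}. Formulas \eqref{eq:ab} and \eqref{eq:Bessel} give, respectively,
\[
\|(a^\eps-b^\eps)(t)\|_2\le C_T\big(\eps+e^{-t/\eps}\big),\qquad\|(a^\eps-a)(t)\|_1\le C_T\|\bar p^\eps(t)-\bar p(t)\|_1 .
\]
We now regard \eqref{eq:p} as a linear equation with the given signal $M^\eps$. The only property of the signal used to prove \eqref{eq:y4} and \eqref{eq:HB2} is the boundedness of $a$ and $b$, which holds here. For elementary data, \eqref{eq:HB2} and $\|H\|_1\le2$ thus give $\int_0^T\|H\|_1\dd s\le C_T(\min(1,\eps j)+\eps)$. Cutting $q_0$ as in the previous proof, we obtain
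\[
\int_0^T\|H\|_1\dd s\le C_T(\cI^\eps+\eps).
\]
Finally, Lemma \ref{lem:stab} and \eqref{eq:R} yield
\[
\|\bar p^\eps(t)-\bar p(t)\|_1\le d_0^\eps+C_T(\cI^\eps+\eps)+C\kappa\int_0^t\big(\|\bar p\|_2\|b^\eps-a^\eps\|_2+\|\bar p\|_\infty\|a^\eps-a\|_1\big)\dd s,
\]
and Gronwall's lemma concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{th:sharp}}

\subsection{The initial layer}
Take $V=(-1,1)$, $M=0$ and $\Lambda(z,v,v')=\frac12+\frac v4\tanh z$. Then $b=0$, $\lambda=1$ and $\bar\Lambda=\frac12$. Tumbles do not affect the marginal of $q$ in the variable $y$. Hence $I(s)=\int v\,(\bar q-\bar p)(s)$ satisfies
\[
I'(s)=-I(s)+\frac16\int(P_{s/\eps}\tanh)(y)\,q_0,\qquad I(0)=0 .
\]
Since $\tanh$ is odd and increasing, $(P_\tau\tanh)(y)$ is non-negative for $y\ge0$. It is bounded below by an absolute positive constant when $e^{-\tau}y\ge1$. Therefore
\[
\|\bar q(1)-\bar p(1)\|_1\ge I(1)\ge c\int\min(1,\eps\log_+y)\,q_0=c\,\cI^\eps,
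\]
which proves (i).

\subsection{Non-degenerate kernels}
In this example, memory creates a drift of order $\eps$ that is absent from the limit. Take $V=(-1,1)$, $M=x$ and
\[
\Lambda(z,v,v')=\tfrac12\big(1+\beta v\,g(z+v')\big),\qquad g(y)=e^{-1/2}-\cos y,
\]
where $\beta\in(0,1/4]$ is chosen below. Since $a=v$ and $\int g\cM=0$, we have $\lambda=1$ and $\bar\Lambda(a(v'),v,v')=\frac12$.

It is convenient here to define $y$ and $q$ with $N=x-\eps v$, which solves the differential equation in \eqref{eq:N}. Then \eqref{eq:q} holds with $b=v$. We take $\bar p_0=\frac14\one_{(-1,1)^2}$ and $q_0=\bar p_0\cM$. These data are well prepared, because $z_0=y-v$. By \eqref{eq:z4}, $\int\jp y^4q\le C$ at all times. The marginal solves
\begin{equation}\label{eq:ex}
D_t\bar q=\frac12\int_V\bar q\dd v-\bar q+\frac\beta2\,vJ,\qquad J(t,x)=\int g(y)\,q\dd v\dd y,
\end{equation}
and $\bar p$ solves the same equation with $J=0$. Fix $1\le t\le\eps^{-2}$, and let $X^2=\sup_{s\le t}\int x^2\bar q(s)$, which is finite since velocities are bounded.

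\emph{Step 1: upper bounds on $J$.} For bounded $\psi$ with $\int\psi\cM=0$, Duhamel's formula reads
\begin{multline}\label{eq:exduh}
\int_\R\psi(y)\,q(s,x,v,y)\dd y\\
=\frac12\int_0^se^{-\tau}\int\big(1+\beta vg(y)\big)(P_{\tau/\eps}\psi)(y+v-v')\,q(s-\tau,x-\tau v,v',y)\dd v'\dd y\dd\tau .
\end{multline}
By \eqref{eq:chi}, $|(P_\tau\psi)(y+v-v')|\le C\|\psi\|_\infty k(\tau)\jp y$. With the Cauchy--Schwarz inequality, we deduce for $s\le t$ that
\[
\|q-\bar q\cM\|_1\le C\eps,\qquad\int|J|\dd x\le C\eps,\qquad\int|x|\,|J|\dd x\le C\eps(1+X),
\]
where $C$ does not depend on $\beta$. The first bound and the moment bound also give $\int\jp y|q-\bar q\cM|\le C\sqrt\eps$. Next, \eqref{eq:ex} yields
\[
\frac{\mathrm d}{\mathrm ds}\int(x+v)^2\bar q=\int\big(v^2+\tfrac13\big)\bar q+\frac{2\beta}3\int xJ\dd x .
\]
Hence $X^2\le Ct+C\eps t(1+X)$. As $\eps^2t\le1$, we obtain $X\le C\sqrt t$, and so $\int|x||J|\dd x\le C\eps\sqrt t$.

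\emph{Step 2: a lower bound on $J$.} We take $\psi=g$ in \eqref{eq:exduh} and integrate in $(x,v)$. The term containing $\beta$ is $O(\beta\eps)$. In the other term, replacing $q$ by $\bar q\cM$ costs $O(\eps^{3/2})$. Moreover, for $|w|\le2$,
\[
\int_\R(P_\tau g)(y+w)\cM(y)\dd y=e^{-1/2}\big(1-\cos(e^{-\tau}w)\big)\ge c\,e^{-2\tau}w^2,
\]
and $\frac12\int_V(v-v')^2\dd v\ge\frac13$. Thus, for an absolute constant $c_1>0$ and all $s\ge\eps$,
\[
\int J(s,x)\dd x\ge3c_1\eps-C\beta\eps-C\eps^{3/2}\ge2c_1\eps,
\]
once $\beta$ and $\eps_0$ are fixed small enough. Let $\xi=\xi_0/\sqrt t$, with $\xi_0\in(0,1]$ a small absolute constant. Using $|1-\cos\xi x|\le\xi|x|$ and Step 1, we get
\begin{equation}\label{eq:Jlow}
\int J(s,x)\cos(\xi x)\dd x\ge c_1\eps\qquad\text{for }\eps\le s\le t .
\end{equation}

\emph{Step 3: a test function.} Set $\vartheta=\xi\cot\xi$, so that $\frac12\le\vartheta\le1$ and $1-\vartheta\le\xi^2$. Define
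\[
\phi(x,v)=\operatorname{Im}\frac{e^{i\xi x}}{\vartheta-i\xi v},\qquad|\phi|\le2 .
\]
Since $\frac12\int_V(\vartheta-i\xi v)^{-1}\dd v=\xi^{-1}\arctan(\xi/\vartheta)=1$, we have
\[
v\,\partial_x\phi+\frac12\int_V\phi\dd v-\phi=(\vartheta-1)\phi .
\]
By \eqref{eq:ex}, the quantity $I(s)=\int\phi\,(\bar q-\bar p)(s)$ therefore satisfies $I(0)=0$ and
\[
I'=(\vartheta-1)I+\frac{\beta\xi}2\Big(\int_V\frac{v^2\dd v}{\vartheta^2+\xi^2v^2}\Big)\int J\cos(\xi x)\dd x .
\]
The integral in $v$ lies between $1/3$ and $8/3$, and $(1-\vartheta)t\le1$. We use \eqref{eq:Jlow} on $[\eps,t]$ and $\int|J|\dd x\le C\eps$ on $[0,\eps]$. After reducing $\eps_0$ if necessary,
\[
2\|\bar q(t)-\bar p(t)\|_1\ge I(t)\ge c\,\xi\eps t-C\xi\eps^2\ge c'\eps\sqrt t .
\]
This proves (ii).

\subsection{General kernels}
In this example, each cell makes one fast run, which ends in a narrow region of space. Adaptation shifts this region by $\eps$ times the speed. For large $T$, set
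\[
v_*=\sqrt T,\qquad R=\sqrt{\log v_*},\qquad\ell=\frac1{v_*R},\qquad\eta=\frac\ell T .
\]
Let $V=\R$, $V_1=(1,1+\eta)$, $V_2=(v_*,v_*+\eta)$ and $V_3=(0,\eta)$. Let $M=M(x)$ be $4$-periodic with $M'(x)=|x|-1$ on $[-2,2]$, and take
\[
\Lambda(z,v,v')=\frac{\one_{V_2}(v)\one_{V_1}(v')}{\eta T}+\frac{\sqrt2\,R}{\eta\,v_*^{3/4}}\,e^{-(z-v'-R)^2/2}\,\one_{V_3}(v)\one_{V_2}(v').
\]
The data are $\bar p_0=(4\eta)^{-1}\one_{(-2,2)\times V_1}$ and $q_0=\frac12\one_{|y|<1}\,\bar p_0$. Conditions \eqref{hyp:M} and \eqref{hyp:A} hold with an absolute constant $K$. The same is true of the additional bound on $\int\Lambda(z,v,v')\dd v'$ required in \cite{Bl}.

Periodization in $x$ commutes with the equations and does not increase $L^1$ distances. We may therefore work on $\T=\R/4\mathbb Z$, where $\bar p_0$ is constant in $x$.

\emph{Step 1: the limiting solution.} A Gaussian integral shows that, for $|x|\le2$ and $v\in V_2$,
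\[
\gamma(x,v):=\bar\lambda(a(x,v),v)=Rv_*^{-3/4}e^{-(R+v|x|)^2/4}=\frac R{v_*}\exp\Big(-\frac{Rv|x|}2-\frac{v^2x^2}4\Big).
\]
Hence $\gamma\ge e^{-2}R/v_*$ for $|x|\le\ell$, and $\int_\T\gamma\dd x\le4/T$. The latter bound gives
\[
\int_0^T\gamma(x+sv,v)\dd s\le\Big(\frac{vT}4+1\Big)\frac4{vT}\le2 .
\]
On $V_1$ we have $\bar p=e^{-s/T}/(4\eta)$. On $V_2$ we have $D_s\bar p=e^{-s/T}/(4\eta T)-\gamma\bar p$, so that
\begin{equation}\label{eq:V2}
\frac{e^{-3}s}{4\eta T}\le\bar p(s,x,v)\le\frac s{4\eta T}\qquad\text{for }s\le T,\ v\in V_2 .
\end{equation}
On $V_3$ we have $D_s\bar p=\eta^{-1}\int_{V_2}\gamma\bar p\dd v'$. Thus, for bounded $\psi$ on $\T$,
\begin{equation}\label{eq:V3}
\int_{\T\times V_3}\psi(x)\,\bar p(T)\dd x\dd v=\int\psi\big(x+(T-s)v\big)\dd\pi,
\end{equation}
where $\mathrm d\pi=\eta^{-1}(\gamma\bar p)(s,x,v')\dd s\dd x\dd v'\dd v$ on $[0,T]\times\T\times V_2\times V_3$. The mass of $\pi$ is at most $1$. Restricting to $s\ge T/2$ and using \eqref{eq:V2}, we find
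\begin{equation}\label{eq:pi}
\pi\big(|x|\le\ell\big)\ge\frac T2\cdot2\ell\cdot\frac{e^{-2}R}{v_*}\cdot\frac{e^{-3}}8=\frac{e^{-5}}8 .
\end{equation}

\emph{Step 2: reduction to a shifted signal.} Let $a^\sharp(x,v)=a(x-\eps v,v)$. Let $\tilde p$ and $p^\sharp$ solve $D_t\tilde p=Q_b[\tilde p]$ and $D_tp^\sharp=Q_{a^\sharp}[p^\sharp]$, both with datum $\bar p_0$. By Lemma \ref{lem:stab}, \eqref{eq:R} and \eqref{eq:HA2},
\begin{equation}\label{eq:red1}
\|\bar q(T)-\tilde p(T)\|_1\le C\eps T,
\end{equation}
with $C$ absolute. The source on $V_2$ does not depend on $x$, so $p^\sharp(s,x,v)=\bar p(s,x-\eps v,v)$ for $v\in V_2$.

Since $\partial_x^2a$ is a finite measure on $\T$, we have
\[
\|a(\cdot-h,v)-a(\cdot,v)+h\,\partial_xa(\cdot,v)\|_{L^1(\T)}\le C_Th^2\qquad\text{for }h\in\R,\ v\in V_2 .
\]
We insert this expansion into \eqref{eq:b} and use $\int_0^\infty\tau e^{-\tau}\dd\tau=1$. This gives $\|(b-a^\sharp)(s,\cdot,v)\|_{L^1(\T)}\le C_T(\eps^2+e^{-s/\eps})$ for $v\in V_2$. Only tumbles out of $V_2$ depend on the signal. Lemma \ref{lem:stab} and \eqref{eq:V2} therefore yield
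\begin{equation}\label{eq:red2}
\|\tilde p(T)-p^\sharp(T)\|_1\le C_T\int_0^Ts\big(\eps^2+e^{-s/\eps}\big)\dd s\le C_T\eps^2 .
\end{equation}

\emph{Step 3: effect of the shift.} Choose $\psi\in C^1(\T)$ with $|\psi|\le1$, $\psi'\ge-1$ on $\T$, and $\psi'=1/(4\ell)$ on $[-2\ell,2\ell]$. Formula \eqref{eq:V3} holds for $p^\sharp$ with $\psi(x+\eps v'+(T-s)v)$ on the right-hand side. Since $0\le(T-s)v\le\ell$ and $v_*\le v'\le2v_*$, we infer from \eqref{eq:pi} that
\[
\liminf_{\eps\to0}\frac{\|p^\sharp(T)-\bar p(T)\|_1}\eps\ge\int v'\,\psi'\big(x+(T-s)v\big)\dd\pi\ge\frac{e^{-5}v_*}{32\,\ell}-2v_*=\frac{e^{-5}}{32}\,TR-2\sqrt T .
\]
Together with \eqref{eq:red1} and \eqref{eq:red2}, this gives
\[
\liminf_{\eps\to0}\frac{\|\bar q(T)-\bar p(T)\|_1}\eps\ge\frac{e^{-5}}{32}\,TR-CT .
\]
As $R^2=\frac12\log T$, statement (iii) follows for $T$ large enough.\qed

\section{Conclusion and perspectives}

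The run-and-tumble equation approximates the model with adaptation at first order in $\eps$. The examples above exhibit three sources of error: the initial relaxation of the methylation level, the memory of the previous run, and the delay in sensing during fast runs. They produce the terms $\cI^\eps$, $\eps\sqrt t$ and $\eps t\sqrt{\log t}$, respectively.

One intermediate case is not settled here. When $V$ is bounded but $\Lambda$ is allowed to vanish, the proof of Proposition \ref{prop:A} with the bound $\Delta\le C|a-b|$ gives the growth $\eps(1+t)$. Our lower bound in that class is $\eps\sqrt t$, and we do not know the optimal growth.

On the whole space, a confining signal may restore uniformity in time. A natural approach is to combine a weighted version of Lemma \ref{lem:H} with the exponential convergence proved in \cite{EY}. For self-generated signals, our constant grows quickly with $T$. Long time estimates in that case would presumably require the stability of the patterns formed by the limiting system.

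\begin{thebibliography}{99}

\bibitem{Alt} W.~Alt. Biased random walk models for chemotaxis and related diffusion approximations. \emph{J. Math. Biol.}, 9:147--177, 1980.

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{Bl} A.~Blaustein. Derivation of the bacterial run-and-tumble kinetic model: quantitative and strong convergence results. arXiv:2312.07121, 2023.

\bibitem{BSB} S.~M. Block, J.~E. Segall and H.~C. Berg. Adaptation kinetics in bacterial chemotaxis. \emph{J. Bacteriol.}, 154:312--323, 1983.

\bibitem{CCEY} J.~A. Ca\~nizo, C.~Cao, J.~Evans and H.~Yolda\c{s}. Hypocoercivity of linear kinetic equations via Harris's theorem. \emph{Kinet. Relat. Models}, 13:97--128, 2020.

\bibitem{EO} R.~Erban and H.~G. Othmer. From individual to collective behavior in bacterial chemotaxis. \emph{SIAM J. Appl. Math.}, 65:361--391, 2004.

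\bibitem{EY} J.~Evans and H.~Yolda\c{s}. On the asymptotic behaviour of a run and tumble equation for bacterial chemotaxis. arXiv:2103.16524, 2021.

\bibitem{HM} M.~Hairer and J.~C. Mattingly. Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing. \emph{Ann. of Math.}, 164:993--1032, 2006.

\bibitem{Liao} J.~Liao. Global solution for a kinetic chemotaxis model with internal dynamics and its fast adaptation limit. arXiv:1507.01236, 2015.

\bibitem{MK} R.~M. Macnab and D.~E. Koshland. The gradient-sensing mechanism in bacterial chemotaxis. \emph{Proc. Natl. Acad. Sci. USA}, 69:2509--2512, 1972.

\bibitem{ODA} H.~G. Othmer, S.~R. Dunbar and W.~Alt. Models of dispersal in biological systems. \emph{J. Math. Biol.}, 26:263--298, 1988.

\bibitem{PSTY} B.~Perthame, W.~Sun, M.~Tang and S.~Yasuda. Multiple asymptotics of kinetic equations with internal states. arXiv:1907.11043, 2019.

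\bibitem{PTV} B.~Perthame, M.~Tang and N.~Vauchelet. Derivation of the bacterial run-and-tumble kinetic equation from a model with biochemical pathway. \emph{J. Math. Biol.}, 73:1161--1178, 2016.

\bibitem{RS} M.~Rousset and G.~Samaey. Simulating individual-based models of bacterial chemotaxis with asymptotic variance reduction. arXiv:1111.5321, 2011.

\bibitem{VY} N.~Vauchelet and S.~Yasuda. Numerical scheme for kinetic transport equation with internal state. arXiv:2006.05710, 2020.

\end{thebibliography}

\end{document}
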